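\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\aA}{\mathcal A}
\newcommand{\bB}{\mathcal B}
\newcommand{\jJ}{\mathcal J}

\title{Quasiflexibility of Stein surfaces beyond genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q65; Secondary 57K43}

\begin{document}

\begin{abstract}
A Stein surface is called quasiflexible if its Stein homotopy class is determined by its symplectic deformation class. Lisi, Van Horn-Morris and Wendl proved this for Lefschetz fibrations of genus zero, all of which have $b_2^+=0$. We show that it remains true after attaching $2$-handles along any Legendrian link with a zigzag of each sign on every component, subject to a homological condition that is vacuous for fibrations over the disk. This gives quasiflexible Stein surfaces of every possible homotopy type and intersection form. We also strengthen their criterion for recognizing the canonical Stein homotopy class of a Lefschetz fibration, replacing its boundary hypotheses by one positivity condition. Both proofs construct $J$-convex functions by ruling out compact pseudoconcave sets.
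\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Call a Stein domain $(W,J_0)$ of real dimension four \emph{quasiflexible} if a second Stein structure $J_1$ on $W$ is Stein homotopic to $J_0$ whenever the two induced symplectic forms are homotopic through symplectic forms with convex boundary. The intermediate forms need not be exact. This paper starts from two results in the work of Lisi, Van Horn-Morris and Wendl on spinal open books \cite{LVW1,LVW2}:
\begin{enumerate}
\item Stein surfaces supported by Lefschetz fibrations with fibers of genus zero are quasiflexible \cite[Theorem~B]{LVW1}. Breen, Roy and Wang \cite{BRW} recently extended this to the planar nearly Lefschetz fibrations of Min, Roy and Wang \cite{MRW}.
\item Two almost Stein structures that make the fibers of a Lefschetz fibration holomorphic are homotopic, provided both are closely adapted to the fibration at the boundary \cite[Theorem~C]{LVW1}.
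\end{enumerate}

The domains in (1) are topologically special. They embed in blown up ruled surfaces away from a fiber, so their intersection forms are negative semidefinite. In higher dimensions, by contrast, flexible Stein structures exist with arbitrary topology. They are built from handles whose attaching spheres have zigzags \cite{CE}. Our main result shows that zigzags produce quasiflexibility in dimension four. By a \emph{zigzag link} we mean a Legendrian link obtained from an arbitrary one by stabilizing each component once with each sign.

\begin{thma}[see Theorem~\ref{thm:main}]\label{A}
Suppose $W_0$ is a Stein surface supported by a Lefschetz fibration with fibers of genus zero, over any compact oriented surface with boundary. Let $(W,J_0)$ be obtained from $W_0$ by attaching Weinstein $2$-handles along a (possibly empty) zigzag link whose components have zero intersection number with every $2$-cycle in the horizontal boundary of $W_0$. Then $(W,J_0)$ is quasiflexible.
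\end{thma}

The empty link gives back \cite[Theorem~B]{LVW1}, and the more general Theorem~\ref{thm:main} also contains its extension in \cite{BRW}. The homological condition is vacuous when the base is a disk. In particular, every Stein handle diagram becomes quasiflexible once two zigzags are added to each attaching circle.

\begin{cora}\label{B}\
\begin{enumerate}
\item For every Stein surface there is a quasiflexible one with the same homotopy type, intersection form and first Chern class.
\item Legendrian surgery on any zigzag link in $S^3$ gives a contact manifold whose Stein filling is unique up to Stein deformation equivalence. Every integral symmetric bilinear form is the intersection form of such a filling.
\end{enumerate}
\end{cora}

Uniqueness up to \emph{symplectic} deformation in the second statement is due to Christian and Menke \cite{CM}, and their theorem is what singles out zigzags of opposite signs. Our other result is valid for fibers of any genus.

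\begin{thma}[see Theorem~\ref{thm:fib}]\label{C}
Suppose $\Pi:E\to\Sigma$ is a bordered Lefschetz fibration, and $(J_\tau,f_\tau)$ for $\tau=0,1$ are almost Stein structures on $E$ such that
\begin{enumerate}
\item the oriented fibers are $J_\tau$-holomorphic;
\item $-df_\tau\circ J_\tau$ is positive on the oriented boundary of each fiber.
\end{enumerate}
Then the two structures are almost Stein homotopic, and so determine homotopic Weinstein structures. In fact the space of all such structures is weakly contractible.
\end{thma}

In \cite[Theorem~C]{LVW1} one assumes also that $f_\tau$ is constant on the boundary components of fibers, that these components are Reeb orbits, that the Reeb flow preserves the complex tangencies of the horizontal boundary, and that $\Pi$ satisfies the Cauchy--Riemann equation along the horizontal boundary and near the vertical boundary. None of these conditions is needed.

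Here is the idea. Rather than constructing $J$-convex functions by hand, we use the Hahn--Banach theorem to see that the only obstruction to their existence is a compact pseudoconcave set~$K$. A family of holomorphic curves that starts away from $K$ can never reach it, so $K$ cannot exist in a manifold swept out by such a family. The domains in Theorem~\ref{A} are not in general swept out. We show instead that, after attaching one more handle, a family of Bishop disks cuts off each zigzag handle without meeting~$K$. This transfers $K$ to a filling of $\p W_0$, where spine removal surgery supplies the sweeping family.

We do not decide whether \emph{every} Stein surface is quasiflexible, a problem raised in \cite{LVW2}. Remark~\ref{rem:limit} explains why the present method cannot do so.

\subsubsection*{Outline of the paper}
Precise statements are collected in \S\ref{sec:results}, and \S\ref{sec:concave} establishes what we need about pseudoconcave sets. Theorem~\ref{C} is proved in \S\ref{sec:fib}. The cutting construction occupies \S\ref{sec:split}, and \S\ref{sec:quasi} deduces the remaining results.

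\section{Definitions and results}\label{sec:results}

\subsection{Conventions}
We follow \cite[\S1]{LVW1} for fillings, spinal open books and bordered Lefschetz fibrations. Contact structures are positive and co-oriented. On an almost complex manifold we write
$$
d^cf=-df\circ J,\qquad \p f=df+i\,d^cf,\qquad L_f(v)=dd^cf(v,Jv).
$$
The Levi form $L_f$ computes the Laplacian of $f$ along $J$-holomorphic disks, and $f$ is \textbf{$J$-convex} if $L_f$ is positive definite. We have
\begin{equation}\label{eq:levi}
L_{h\circ f}=h'L_f+h''|\p f|^2 .
\end{equation}
Thus if $L_f$ is positive on $\ker\p f$ over a compact set, then $e^{kf}$ is $J$-convex near that set for $k\gg0$. A regular level set with this positivity property is called a \textbf{$J$-convex hypersurface}.

An \textbf{almost Stein structure} is a pair $(J,f)$ such that $f$ is $J$-convex and the Liouville vector field of $d^cf$ points transversely out of each boundary face. A homotopy of such structures gives a Weinstein homotopy \cite[\S1.1.3]{LVW1}. By Cieliebak and Eliashberg \cite[Theorem~1.1 and Chapter~15]{CE}, every Weinstein structure on a compact domain is homotopic to one induced by a Stein structure, and Weinstein homotopic Stein structures are Stein homotopic.

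\subsection{Zigzag surgery}
Write $S_\pm$ for the two stabilizations of a Legendrian knot. For a link $L=L_1\cup\dots\cup L_r$, the zigzag link $S_+S_-L$ is formed inside disjoint standard neighborhoods of the components. We allow $r=0$.

\begin{defn}
A closed connected contact $3$-manifold is \textbf{planar up to zigzags} if it is obtained by Legendrian surgery on a zigzag link $S_+S_-L\subset(M_0,\xi_0)$, where $(M_0,\xi_0)$ contains a partially planar domain and each $L_i$ has zero intersection number with every $2$-cycle in the spine of this domain.
\end{defn}

In the next two theorems, $(M,\xi)$ is closed and connected, and is either planar up to zigzags or the concave end of a connected strong symplectic cobordism to such a manifold.

\begin{thm}\label{thm:levi}
Let $(W,\omega)$ be a strong filling of $(M,\xi)$, and let $J$ be a tame almost complex structure that preserves $\xi$ and has no nonconstant holomorphic spheres. Then there is a $J$-convex function $f:W\to(-\infty,0]$ with regular level set $f^{-1}(0)=\p W$.
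\end{thm}

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item Every minimal strong filling of $(M,\xi)$ is deformation equivalent to a Stein filling.
\item Every Stein filling of $(M,\xi)$ is quasiflexible.
\item Fix a compact connected manifold $W$. The map $(J,f)\mapsto d^cf$ is a weak homotopy equivalence from the space of almost Stein structures on $W$ with $f|_{\p W}=0$ to the space of Liouville forms on $W$, where in both cases the boundary is required to be convex and contactomorphic to $(M,\xi)$.
\end{enumerate}
If $(M,\xi)$ is obtained by surgery on a zigzag link in a planar contact manifold, then Theorem~\ref{thm:levi} and statements (1) and (2) also hold for weak fillings and weak deformations.
\end{thm}

Theorem~\ref{A} is a special case of (2), since the horizontal boundary of $W_0$ is the spine of a spinal open book with planar pages. Statements (1) and (2) identify the deformation classes of Stein, exact and minimal strong fillings of $(M,\xi)$. For amenable planar spinal open books, this identification is part of the classification in \cite{LVW2}.

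\subsection{Lefschetz fibrations}
Given a bordered Lefschetz fibration $\Pi:E\to\Sigma$, let $\jJ$ be the space of almost complex structures that induce the orientation of $E$ and make the oriented fibers holomorphic. Let $\aA$ be the space of almost Stein structures $(J,f)$ such that $J\in\jJ$ and $d^cf$ is positive on the boundaries of the fibers. By Stokes' theorem, $\aA$ is empty unless $\Pi$ is allowable.

\begin{thm}\label{thm:fib}
If $\Pi$ is allowable, then $\aA$ is nonempty and weakly contractible.
\end{thm}

The supported almost Stein structures of \cite{LVW1} lie in $\aA$, so every element of $\aA$ represents the canonical Stein homotopy class.

\section{Pseudoconcave sets}\label{sec:concave}

In this section $(X,J)$ is an almost complex $4$-manifold without boundary. Manifolds with boundary or corners will be tacitly enlarged when we apply the results.

\begin{defn}
A nonempty compact set $K\subset X$ is \textbf{pseudoconcave} if no $J$-convex function defined near a point $x\in K$ has a restriction to $K$ with a local maximum at $x$.
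\end{defn}

This condition depends only on the $1$-jet of $J$ along $K$. For integrable $J$ these are the local maximum sets of S{\l}odkowski \cite{Sl}, and the next lemma adapts a duality argument of Sibony \cite{Si}.

\begin{lemma}\label{lem:HB}
If a compact set $Q\subset X$ has no pseudoconcave subset, then some neighborhood of $Q$ admits a $J$-convex function.
\end{lemma}

\begin{proof}
Otherwise the Levi forms of smooth functions make up a linear space of continuous functions on the unit tangent bundle over $Q$ that misses the open cone of positive functions. The Hahn--Banach theorem gives a probability measure $m$ on this bundle with $\int L_f\,dm=0$ for all $f$. Let $K\subset Q$ be the projection of its support. We show that $K$ is pseudoconcave.

Suppose $g$ is $J$-convex near $x\in K$ and $g|_K$ has a local maximum $g(x)=0$. After subtracting a small quadratic function, we may assume $g<0$ on $K\cap\overline B\setminus\{x\}$ for a small ball $B$ about $x$. Choose a cutoff function $\beta$ supported in $B$ and equal to $1$ near $x$. Choose a convex function $h$ that vanishes on $(-\infty,-\delta]$ and has $h'>0$ elsewhere. For small $\delta>0$, the function $h\circ g$ vanishes near every point of $K\cap\overline B$ at which $\beta$ is not locally equal to $1$. By \eqref{eq:levi}, the Levi form of $\beta\cdot(h\circ g)$ is then nonnegative over $K$ and positive over $x$. Its integral is positive, a contradiction.
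\end{proof}

\begin{remark}\label{rem:max}
Suppose a compact domain has a $J$-convex function $\varphi$ and a $J$-convex boundary face. Let $\rho\le0$ be a $J$-convex defining function on a collar of this face. For $0<\epsilon\ll\delta\ll1$, a regularized maximum of $\rho$ and $\epsilon\varphi-\delta$ is a nonpositive $J$-convex function having the face as its regular zero set. Such functions form a convex set, and each remains $J$-convex when $J$ is perturbed. By partitions of unity they can therefore be chosen in families, extending any given choice over a subcomplex of the parameter space.
\end{remark}

The following is a version of the classical continuity principle.

\begin{lemma}\label{lem:cont}
Let $K$ be pseudoconcave. Let $S\subset X$ be a compact connected embedded $J$-holomorphic curve that is a $C^\infty$-limit of embedded $J$-holomorphic curves $S_n$ disjoint from $K$. Assume either that $\p S$ is nonempty and disjoint from $K$, or that $S$ is closed and not contained in $K$. Then $S\cap K=\emptyset$.
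\end{lemma}

\begin{proof}
The second case reduces to the first by deleting a small disk disjoint from $K$. The normal bundle of $S$ is then trivial. Choose embeddings $\psi_n\to\psi$ of $S\times\DD^2$ into $X$ that take the zero section to $S_n$ and $S$, with $\psi$ inducing a complex trivialization of the normal bundle. Write $m_\epsilon(z,w)=(z,\epsilon w)$. Since the zero section is holomorphic for each $\psi_n^*J$, the structures $m_\epsilon^*\psi_n^*J$ converge in $C^\infty_{\rm loc}$, as $\epsilon\to0$ and $n\to\infty$, to a structure $J_\infty$ on $S\times\CC$. Its holomorphic graphs are the solutions of a linear equation, locally of the form
$$
w_{\bar z}=a(z)w+b(z)\bar w .
$$
For a nonvanishing local solution put $\log w=r+i\vartheta$, so that $(r+i\vartheta)_{\bar z}=a+be^{-2i\vartheta}$. This gives $|d\vartheta|\le|dr|+C$. Differentiating the same equation then gives
$$
|\Delta r|\le C'(1+|dr|),
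$$
with constants independent of the solution.

Since $\p S\ne\emptyset$, there is a function $g_0$ on $S$ without critical points. For large $k$, the function $g=e^{kg_0}$ satisfies $\Delta g>C'(1+|dg|)$. Set $G=g(z)-\log|w|$. Each complex tangent line of $\{G=0\}$ is tangent to a local holomorphic graph, and $dr=dg$ at the point of tangency. Hence $\Delta(g-r)>0$ there, so the compact hypersurface $\{G=0\}$ is $J_\infty$-convex. Since $G\circ m_\epsilon=G-\log\epsilon$, there is a constant $c_0$ such that $\{G=c\}$ is $\psi_n^*J$-convex for all $c\ge c_0$ and all large $n$. Increasing $c_0$, we may assume that the part of $\{G\ge c_0\}$ over $\p S$ misses $\psi_n^{-1}(K)$.

If $S$ meets $K$, then $\psi_n^{-1}(K)$ meets $\{G>c_0\}$ for large $n$. It misses the zero section, so $G$ attains its maximum on $\psi_n^{-1}(K)\cap\{G\ge c_0\}$, and does so at an interior point of the tube. A function $e^{lG}$ with $l\gg0$ is $\psi_n^*J$-convex near this point, contradicting pseudoconcavity.
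\end{proof}

\begin{lemma}\label{lem:curve}
A pseudoconcave set $K$ in the interior of a compact nodal $J$-holomorphic curve $C$ is a union of closed irreducible components of $C$.
\end{lemma}

\begin{proof}
Suppose $K$ is not open in the smooth part of $C$. Then a small disk in $C\setminus K$ touches $K$ at a smooth point $x$. This gives a function $g$ with $dg|_{T_xC}\neq0$ whose restriction to $K$ has a local maximum at $x$. For $l\gg k\gg0$, the function $e^{kg}+l\operatorname{dist}(\cdot,C)^2$ is $J$-convex near $x$, a contradiction. So $K$ is a union of components and isolated nodes. A pseudoconcave set has no isolated points.
\end{proof}

\section{Almost Stein structures with holomorphic fibers}\label{sec:fib}

Fix an allowable fibration $\Pi:E\to\Sigma$. Let $t\le0$ and $s\le0$ be collar coordinates at the faces $\p_hE$ and $\p_vE$ respectively, with $s$ pulled back from $\Sigma$. Let $\bB$ be the space of pairs $(J,f)$ such that $J\in\jJ$ and $f\le0$ is $J$-convex with regular zero set $\p_hE$. Such a pair satisfies all the conditions defining $\aA$, except possibly transversality at $\p_vE$.

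Note that replacing $f$ by $h\circ f$, where $h'>0$ and $h''\ge0$, multiplies $d^cf$ by a positive function. This operation therefore preserves $\aA$, and it is homotopic to the identity.

\begin{lemma}\label{lem:B}
The space $\bB$ is nonempty and weakly contractible.
\end{lemma}

\begin{proof}
The space $\jJ$ is nonempty, and all its members agree at the critical points \cite[\S2.4]{LVW1}. Elsewhere they induce positively oriented complex structures on the vertical bundle $VE$ and on $TE/VE$. A convex combination $A$ of two of them thus has no real eigenvalues, and Gompf's retraction $A\mapsto A(-A^2)^{-1/2}$ \cite{G} returns it to $\jJ$. Hence $\jJ$ is contractible.

The complex tangencies $\xi_J$ of $\p_hE$ form a plane field transverse to the circle fibers. The affine space of all such plane fields is acted on simply transitively by shears along the fibers. Extend these shears by a fixed cutoff to automorphisms $1+\ell$ of $TE$, where $\ell:TE/VE\to VE$. Conjugating by them shows that $J\mapsto\xi_J$ is a trivial fibration. Its fiber is contractible since $\jJ$ is. So the subspace $\jJ^+\subset\jJ$ for which $\p_hE$ is $J$-convex is homotopy equivalent to the space of contact structures transverse to the circles.

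In a trivialization of the circle bundle, a transverse plane field is $\ker(d\theta+\beta)$ for a $\theta$-dependent $1$-form $\beta$ on the base. It is contact when $d\beta-\beta\wedge\p_\theta\beta>0$. Choose an orientation-preserving immersion $(x,y)$ of the base into $\RR^2$ and put $\sigma=e^{kx}dy$. Adding $a\sigma$ to $\beta$ changes the last expression by $a(d\sigma-\sigma\wedge\p_\theta\beta)$. On a given compact family, the term in parentheses is positive for large $k$. Increasing $a$ therefore makes the whole family contact, while members that were contact remain so. Thus $\jJ^+$ is nonempty and weakly contractible.

By Lemma~\ref{lem:HB} and Remark~\ref{rem:max}, it remains to exclude a pseudoconcave set $K\subset E$ when $J\in\jJ^+$. Such a set misses the $J$-convex face $\p_hE$. Extend $\Pi$ and $J$ over a slightly larger base, keeping the fibers holomorphic. The set of regular values whose fibers miss $K$ is then nonempty and open, and it is closed among regular values by Lemma~\ref{lem:cont}. Hence $K$ lies in the singular fibers. These have no closed components, contradicting Lemma~\ref{lem:curve}.
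\end{proof}

\begin{lemma}\label{lem:hor}
Every compact family in $\aA$ is homotopic within $\aA$ to a family in $\aA\cap\bB$.
\end{lemma}

\begin{proof}
All constants below can be chosen uniformly in the family. Put $\lambda=d^cf$. Let $V$ be its Liouville field, and $V'$ the Liouville field of its restriction to the fibers. Both point out of $\p_hE$, so $dt$ and $df$ are positive on both fields in a thin collar. Choose $c>\max f$ and a nondecreasing function $\beta(t)$ supported in this collar, with $\beta(0)=1$ and $\beta'(0)>0$. For $r\in[0,1]$ set
$$
g_r=f+r\beta\,(c-f),\qquad
A_r=1+\frac{(dg_r-df)\otimes V'}{df(V')},\qquad J_r=A_r^{-1}JA_r .
$$
The form $dg_r=(1-r\beta)\,df+r\beta'(c-f)\,dt$ is positive on $V$ and $V'$ in the collar. Thus $A_r$ is invertible and preserves the oriented bundles $TE$ and $VE$, so $J_r\in\jJ$. Since $df\circ A_r=dg_r$ and $\lambda\circ A_r=\lambda$, we have
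$$
-dg_r\circ J_r=\lambda .
$$
The inequality $dg_r(V)>0$ means $dg_r\wedge\lambda\wedge d\lambda>0$, so the level sets of $g_r$ in the collar are $J_r$-convex. Outside the collar nothing has changed. Hence $e^{kg_r}$ is $J_r$-convex for large $k$, and its Liouville form is a positive multiple of $\lambda$. The path $(J_r,e^{kg_r}-e^{kc})$ therefore lies in $\aA$. It ends in $\bB$, and it starts at a convex reparametrization of $(J,f)$.
\end{proof}

\begin{lemma}\label{lem:vert}
Every compact family in $\bB$ can be deformed to a family in $\aA$, in such a way that members starting in $\aA$ stay in $\aA$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the restriction of $d^cs$ to $\p_vE$. It has the form $u\,d\phi$, where $u>0$ and $\phi$ is a coordinate on $\p\Sigma$. With $\lambda=d^cf$, we have on $\p_vE$
\begin{equation}\label{eq:vert}
(\lambda+a\sigma)\wedge d(\lambda+a\sigma)=\lambda\wedge d\lambda+a\,(\sigma\wedge d\lambda+\lambda\wedge d\sigma).
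\end{equation}
Replacing $f$ by $e^{kf}-1$ turns the coefficient of $a$ into a positive multiple of
$$
\sigma\wedge d\lambda+\lambda\wedge d\sigma+k\,\sigma\wedge df\wedge\lambda .
$$
The first term is positive, the second is $O(|df|_{VE}|)$, and the third is at least a constant times $k|df|_{VE}|^2$. Taking $k$ large, we may thus assume that the coefficient of $a$ in \eqref{eq:vert} is positive.

Now consider $f_1=f+\chi(s)$, where $\chi$ is supported in the collar and
\begin{equation}\label{eq:chi}
\chi'\ge0,\qquad \chi''\ge R\,(\chi'+\chi'^2).
\end{equation}
Since $L_s$ vanishes on $VE=\ker\p s$, we have $|L_s(v)|\le C|\p s(v)||v|$. By \eqref{eq:levi}, $f_1$ is $J$-convex if $R$ is large. Its Liouville form $\lambda_1$ equals $\lambda$ on the fibers. Along $\p_hE$,
$$
df\wedge\lambda_1\wedge d\lambda_1=df\wedge\lambda\wedge d\lambda+\chi''\,df\wedge d^cf\wedge ds\wedge d^cs+O(\chi'+\chi'^2).
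$$
Both $4$-forms on the right are positive, the second because $\p f$ and $\p s$ are independent over $\CC$. So $\lambda_1$ is contact on $\p_hE$ for large $R$. By \eqref{eq:vert}, it is contact on $\p_vE$ if $a=\chi'(0)$ is large, and for every $a\geq0$ if $\lambda$ was already contact there.

Any value of $a$ is compatible with \eqref{eq:chi}: take $\chi'(s)=a\exp\bigl(s/(s+\eta)\bigr)$ on $(-\eta,0]$ with $\eta$ small, and extend by zero. Condition \eqref{eq:chi} then also holds for $r\chi$ with $0\le r\le1$, and $(J,f+r\chi)$ is the required deformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fib}]
Lemmas~\ref{lem:B} and~\ref{lem:vert} show that $\aA\neq\emptyset$. A sphere in $\aA$ can be moved into $\aA\cap\bB$ by Lemma~\ref{lem:hor}, and then bounds a disk in $\bB$. Lemma~\ref{lem:vert} moves this disk into $\aA$ while keeping its boundary in $\aA$.
\end{proof}

\section{Undoing a zigzag surgery}\label{sec:split}

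\begin{defn}
A \textbf{trap} in a symplectic $4$-manifold is a compact set $K$ in its interior, together with a tame almost complex structure $J$ near $K$, such that $K$ is pseudoconcave and contains no nonconstant $J$-holomorphic sphere.
\end{defn}

Traps survive any modification of the manifold away from $K$, and any perturbation of $J$ that vanishes to infinite order along $K$. We call $J$ \emph{generic away from} a closed set $Z$ if it has undergone a generic perturbation vanishing to infinite order along $Z$. Every simple curve not contained in $Z$ is then Fredholm regular.

The goal of this section is the following statement.

\begin{prop}\label{prop:split}
Let $V$ be a standard neighborhood of a Legendrian knot $L$ in a closed connected contact manifold $M$, and let $M'$ be the result of Legendrian surgery on $S_+S_-L\subset V$. If a weak filling $(W',\omega')$ of $M'$ contains a trap, then so does some weak filling $(W,\omega)$ of $M$ with $[\omega]=[\omega']$ on $M\setminus V$.
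\end{prop}

Christian and Menke \cite{CM} obtain fillings of $M$ from fillings of $M'$ by cutting along a family of holomorphic cylinders. We give a different construction, based on Eliashberg's filling by disks, in which the trap is easy to follow.

\subsection{Transverse surgery}
Let $T\subset N$ be a positively transverse knot with a framing $n$. Near $T$ there are coordinates in which $\xi=\ker(d\phi+y\,d\theta)$. Here $\phi\in\RR/\ZZ$ runs along $T$, $(y,\theta)$ are action-angle coordinates on a small normal disk, and the curves with $\theta$ constant give the framing $n$. Away from $T$ we can write $\xi$ as the kernel of
\begin{equation}\label{eq:rot}
\cos\vartheta\,d\phi+\sin\vartheta\,d\theta,\qquad \vartheta=\arctan y>0 .
\end{equation}
Remove $T$, extend the range of $\vartheta$ down to $-\pi/2$, and collapse the $\phi$-circles there. The result is the \textbf{inadmissible transverse surgery} $N(T,n)$; see \cite{Co}. We write $\tb(\Lambda)$ for the contact framing of a Legendrian knot $\Lambda$.

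\begin{lemma}\label{lem:surg}
Let $T$ be the positive transverse push-off of $\Lambda$.
\begin{enumerate}
\item $N(T,\tb(\Lambda)+1)$ is the contact $(+1)$-surgery on $\Lambda$.
\item $N(T,n)$ is overtwisted if $n\le\tb(\Lambda)$.
\item If $T$ is a stabilized transverse knot, then $N(T,n)$ is overtwisted for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are known, and (1) is a theorem of Conway \cite{Co}. For (2), stabilize $\Lambda$ negatively until $\tb(\Lambda)=n$, which does not change $T$. The boundary of a standard neighborhood of $\Lambda$ is a convex torus whose dividing curves bound disks after the surgery. For (3), take $\Lambda=S_+\Lambda'$. The surgered manifold contains a positive basic slice between the slopes $\tb(\Lambda')$ and $\tb(\Lambda')-1$, followed by a negative one ending at the meridian of $T$. These three slopes span a triangle in the Farey graph, so the union is overtwisted \cite{H}.
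\end{proof}

\subsection{Complements of symplectic disks}
By a \textbf{symplectic disk} in a weak filling $(Y,\omega)$ of $N$ we mean a properly embedded symplectic disk $D$, transverse to $N$, whose oriented boundary $T$ is positively transverse to the contact structure. The \textbf{framing} of $D$ is the framing of $T$ that extends over its normal bundle. Here $Y$ and $N$ may be disconnected.

A Lagrangian disk that is cylindrical near its Legendrian boundary $\Lambda$ can be perturbed to such a disk. In a cylindrical Weinstein neighborhood, take the graph of a small Liouville form on the disk that is homogeneous near the boundary. The resulting disk is bounded by the positive push-off of $\Lambda$ and has framing $\tb(\Lambda)+1$. This applies in particular to the cocore of a Weinstein handle.

\begin{lemma}\label{lem:collar}
Let $\alpha$ be any contact form on $N$. One can add a collar to $Y$ and extend $D$ through it, changing $D$ only near the boundary, so that the result is a weak filling in which $D$ ends as a cylinder over $T$, with $\omega=d(s\alpha)$ near $\p D$.
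\end{lemma}

\begin{proof}
Write $\omega=\Omega+d(s\alpha)$ on a collar $(-\epsilon,0]\times N$, where $\Omega=\omega|_{TN}$. This form remains symplectic for all $s\ge0$. Near $s=0$, the disk is swept out by loops $\gamma_s$ in $N$. Replace them by $\gamma_{b(s)}$, where $0\le b'\le1$, $b(s)=s$ for $s\le-\delta$, and $b(s)=0$ for $s\ge\delta$. Up to $O(\delta)$, the new area density is a convex combination of the densities of $D$ and of the cylinder over $T$, so it is positive.

Now follow Eliashberg \cite{E4}. Choose a $1$-form $\mu$ on $N$ with $d\mu=\Omega$ near $T$, and subtract $d(\chi(s)\mu)$ from $\omega$, where $\chi$ increases slowly from $0$ to $1$ in the region $s\gg0$. The form and the cylinder remain symplectic, and we truncate at a large value of $s$.
\end{proof}

For Lagrangian disks the next lemma goes back to Conway, Etnyre and Tosun \cite{CET}, and for symplectic disks to Mark and Tosun \cite{MT}. We include a proof because we need to know that $K$ is left untouched.

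\begin{lemma}\label{lem:remove}
Let $D\subset Y$ be a symplectic disk with framing $n$, and let $K\subset\mathring Y\setminus D$ be compact. After adding a collar, one can remove a neighborhood of $D$ disjoint from $K$ so as to obtain a weak filling of $N(T,n)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:collar} with $\alpha=d\phi+y\,d\theta$ near $T$, in the framing $n$. Since this framing extends over $D$, the relative symplectic neighborhood theorem identifies a neighborhood of $D$ with a polydisk
$$
\{0\le x_1\le a,\ 0\le x_2\le3\epsilon\},\qquad \omega=dx_1\wedge d\phi+dx_2\wedge d\theta .
$$
Here $D=\{x_2=0\}$, and $\p Y=\{x_1=a\}$ carries the contact structure $\ker(d\phi+cx_2\,d\theta)$ for some $c>0$.

Let $\gamma(u)$ be a unit speed curve in the $(x_1,x_2)$-plane that descends along $x_1=a$, turns monotonically through a right angle, and follows $x_2=\epsilon$ to the axis $x_1=0$. Remove the region below $\gamma$. We have $\gamma'=(\sin\nu,-\cos\nu)$, where $\nu$ passes from $0$ to $-\pi/2$. On the new boundary use the form $\alpha'$ given by the expression in \eqref{eq:rot}, with a function $\vartheta(u)$ such that $\vartheta'<0$ and $|\vartheta-\nu|<\pi/2$. We choose it to equal $\arctan(cx_2)$ initially, and to reach $-\pi/2$ in such a way that $\alpha'$ is proportional to $x_1\,d\phi-d\theta$ near the axis. Then
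$$
\alpha'\wedge d\alpha'=\vartheta'\,d\phi\wedge du\wedge d\theta,\qquad
\alpha'\wedge\omega=-\cos(\vartheta-\nu)\,d\phi\wedge du\wedge d\theta .
$$
These have the same constant sign, so $\omega$ dominates $\ker\alpha'$. The new boundary is $N(T,n)$ by definition.
\end{proof}

\subsection{Zigzags and connected sums}
Let $N_1$ be the Legendrian surgery on $L\subset M$, and $N_2$ the Legendrian surgery on the standard unknot $U\subset S^3$. Let $\Lambda_i\subset N_i$ be the belt circles. Contact $(+1)$-surgery on $\Lambda_1$ and $\Lambda_2$ returns $M$ and $S^3$ respectively \cite{DG}. Put
$$
N=N_1\#N_2,\qquad\Lambda=\Lambda_1\#\Lambda_2,
$$
so that $\tb(\Lambda)=\tb(\Lambda_1)+\tb(\Lambda_2)+1$ \cite{EH}. The next lemma is a $3$-dimensional counterpart of Lazarev's description of flexible subdomains by boundary connected sums of cocores \cite{La}.

\begin{lemma}\label{lem:zigzag}
Contact $(+1)$-surgery on $\Lambda$ is contactomorphic to $M'$, by a map that is the identity on $M\setminus V$.
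\end{lemma}

\begin{proof}
The construction replaces $V$ by a contact manifold $V'$ that does not depend on the ambient pair $(M,L)$. A smooth surgery diagram for $V'$ consists of $L$ with framing $\tb(L)-1$, a split unknot with framing $-2$, and a $0$-framed band sum of their meridians. After a handle slide and a cancellation, we see that $V'$ is the solid torus with meridian of slope $\tb(L)-3$. By \cite{H}, this solid torus has exactly three tight contact structures with the given boundary. They are the Legendrian surgeries on $S_+^2L$, $S_+S_-L$ and $S_-^2L$.

To identify $V'$, take $L=U$. Then $\Lambda$ bounds a Lagrangian disk in $D^*S^2\natural D^*S^2$, namely the boundary sum of two cotangent fibers. By Lemmas~\ref{lem:remove} and~\ref{lem:surg}(1), the $(+1)$-surgery has a weak filling with $c_1=0$. It is therefore tight with zero Euler class. Surgery on $S_\pm^2U$ has Euler class $2\in H^2(L(4,1))=\ZZ/4$, so only the middle structure remains.
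\end{proof}

\subsection{Cutting along a Levi flat ball}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $K\subset W'$ be a trap. We proceed in four steps.

\textsl{Step 1: Attaching a handle.}
Weinstein handles can be attached to weak fillings, after adding a collar that is standard near the attaching circle as in Lemma~\ref{lem:collar}. By Lemma~\ref{lem:zigzag}, attaching one handle to $W'$ gives a weak filling $Y$ of $N$ with belt circle $\Lambda$. Perturb the cocore to a symplectic disk $D$. It misses $K$, and it is bounded by $T=T_1\#T_2$, where $T_i$ is the positive push-off of $\Lambda_i$. Its framing is
\begin{equation}\label{eq:framing}
n=(\tb(\Lambda_1)+1)+(\tb(\Lambda_2)+1).
\end{equation}

Let $S\subset N$ be the connected sum sphere. Near $S$, the triple $(N,S,T)$ is modeled on the unit sphere in $\CC^2$, with $S=\{\operatorname{Im}z=0\}$ and $T=\{w=0\}$. Choose a contact form that is standard near the two poles $S\cap T$ and has $T$ as a Reeb orbit, and apply Lemma~\ref{lem:collar}. We can then extend $J$ from a neighborhood of $K$ to a tame structure on $Y$ that preserves the contact structure, makes $D$ holomorphic, and is the standard structure of $\CC^2$ near the poles. Make $J$ generic away from the union of $K$, $D$, $\p Y$ and small closed neighborhoods of the poles. This union contains no holomorphic sphere, so every nonconstant sphere has $c_1\ge1$.

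\textsl{Step 2: Filling the sphere.}
Near each pole there are Bishop disks $\{z=\text{const}\}$ with boundary on $S$. We use Eliashberg's theorem on filling by disks \cite{E1} (see also \cite{Y}). It states that, if no sphere bubbles off, these disks extend to a family of disjoint embedded disks running from one pole to the other. They sweep out a smooth ball $B$ with $\p B=S$, transverse to $\p Y$. Bubbling is indeed impossible here. The family has index $1$, so the disk component of a limit with sphere bubbles would be a simple disk of index at most $-1$, which genericity forbids.

The disks near the poles miss $K$, and all the boundaries lie in $\p Y$. Lemma~\ref{lem:cont} therefore gives
$$
B\cap K=\emptyset .
$$
The disks near the poles meet $D$ once. This intersection number is constant along the family, since the disks meet $\p Y$ only in $S\setminus T$. By positivity of intersections, each disk meets $D$ transversely in a single point. Thus $D$ meets $B$ transversely in an arc joining the poles. This arc crosses each leaf once, so it is unknotted in $B$.

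\textsl{Step 3: Making the cut convex.}
Let $F$ be a defining function for $B$. The foliated ball $B$ is diffeomorphic to a round ball with its horizontal slices, so there is a function $g_0$ near $B$ whose differential is nonzero on each complex tangent line of $B$. Put $g=e^{kg_0}$. We claim that $\{F+\epsilon g=0\}$ is $J$-convex for large $k$ and then small $\epsilon>0$.

At a point of this hypersurface, let $v\in\ker\p F$ be a unit vector. Since $B$ is Levi flat, $|L_F(v)|\le C|F|=C\epsilon g$. The complex tangent line is spanned by a vector $v+\epsilon v'$ with $|v'|\le C|\p g(v)|+O(\epsilon)$. Hence
$$
L_{F+\epsilon g}(v+\epsilon v')\ge\epsilon\bigl(L_g(v)-C'|\p g(v)|-C'g\bigr)+O(\epsilon^2),
$$
with $C'$ independent of $k$. By \eqref{eq:levi}, the term in parentheses is positive for large $k$, proving the claim. The same holds with $-F$ in place of $F$.

Remove the slab $\{|F|<\epsilon g\}$ from $Y$, and round the corners using regularized maxima of $J$-convex defining functions. The result $Y'$ has $J$-convex boundary, so it is a weak filling, possibly disconnected. If $\epsilon$ and the rounding are small, then $K\subset\mathring Y'$, and $D\cap Y'$ consists of two holomorphic disks $D_1,D_2$ transverse to $\p Y'$. These are symplectic disks in our sense.

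\textsl{Step 4: Identifying the boundary.}
The manifold $\p Y'$ is obtained from $N$ by removing a standard neighborhood of $S$ and gluing in two balls. These balls are tight because $Y'$ is a weak filling \cite{E1}, hence standard \cite{E2}. Thus $\p Y'=N_1\amalg N_2$. By Step~2, we have $\p D_i=T_i\#O_i$ for a topologically trivial transverse knot $O_i$ in the standard $S^3$. Every such knot is an iterated stabilization of the standard one \cite{E3}. So $\p D_i$ is either $T_i$ or a stabilized knot.

Let $n_i$ be the framing of $D_i$. A normal vector field on $D$ induces both of these framings. Its twisting along the two copies of the arc $D\cap B$ cancels, because the two copies of $B$ have opposite orientations. Hence $n_1+n_2=n$.

Apply Lemma~\ref{lem:remove} to both disks. We obtain a weak filling of
$$
N_1(\p D_1,n_1)\amalg N_2(\p D_2,n_2)
$$
that still contains the trap. Both boundary components are therefore tight. By Lemma~\ref{lem:surg}(3) we have $\p D_i=T_i$, and then Lemma~\ref{lem:surg}(2) gives $n_i\ge\tb(\Lambda_i)+1$. By \eqref{eq:framing}, both inequalities are equalities. So the boundary is $M\amalg S^3$, by Lemma~\ref{lem:surg}(1).

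Finally, attach a Weinstein $1$-handle joining $V\subset M$ to $S^3$. This gives a connected weak filling of $M$ containing the trap. Along $M\setminus V$ we have only added collars, so the cohomology class there is unchanged.
\end{proof}

\section{Quasiflexibility via the absence of traps}\label{sec:quasi}

We first treat the case without zigzags.

\begin{lemma}\label{lem:planar}
Suppose $(M_0,\xi_0)$ contains a partially planar domain. Then a weak filling that is exact on the spine of this domain contains no trap.
\end{lemma}

\begin{proof}
By the spine removal construction of \cite[Theorem~5.1]{LVW1}, the filling has a symplectic cap containing a symplectic sphere $F$ with $F\cdot F=0$. Let $X$ be the resulting closed connected manifold. Given a trap $K$, extend $J$ to a tame structure on $X$ that makes $F$ holomorphic and is generic away from $K\cup F$. All nonconstant spheres then have $c_1\ge1$. By McDuff's theorem \cite{M} (see also \cite{W}), $F$ is a fiber of a Lefschetz fibration of $X$ with $J$-holomorphic fibers.

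No regular fiber is contained in $K$, and $F$ misses $K$. By Lemma~\ref{lem:cont} and the connectedness of the set of regular values, all regular fibers miss $K$. Lemma~\ref{lem:curve} then shows that $K$ contains a component of a singular fiber. This is a sphere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
The boundary of $W$ is $J$-convex. If the required function does not exist, Lemma~\ref{lem:HB} and Remark~\ref{rem:max} give a pseudoconcave set in $W$. It misses the boundary and is therefore a trap. After attaching the cobordism, suitably rescaled, we may assume that $M$ itself is obtained by surgery on $S_+S_-L\subset M_0$.

Apply Proposition~\ref{prop:split} to each component of $L$ in turn. We obtain a weak filling of $M_0$ that contains a trap, and whose class in $H^2(M_0;\RR)$ vanishes on the complement of $L$. This class is a linear combination of the Poincar\'e duals of the $L_i$, so by hypothesis it vanishes on the spine. This contradicts Lemma~\ref{lem:planar}.

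If $M_0$ has an ordinary planar open book, its spine is a union of solid tori, on which every closed $2$-form is exact. The argument then applies to all weak fillings of $M$.
\end{proof}

\begin{lemma}\label{lem:spheres}
On a $1$-parameter family of minimal weak fillings, a generic family of tame almost complex structures preserving the contact structures has no nonconstant holomorphic spheres.
\end{lemma}

\begin{proof}
Closed curves lie in the interior by the maximum principle. In a generic family, a simple sphere $C$ has index $2c_1(C)-2\ge-1$, so $c_1(C)\ge1$. By the adjunction formula $C\cdot C\ge-1$, with equality only for an exceptional sphere, which minimality excludes. If $C\cdot C\geq0$, then perturbing $C$ to a positive immersion and resolving its double points gives a connected symplectic surface with $c_1\ge1$ that is not an exceptional sphere. A closed symplectic $4$-manifold containing such a surface is a blowup of a rational or ruled surface \cite[Corollary~1.5]{MS}, and so has $b_2^+=1$. But every weak filling embeds in a closed symplectic manifold with $b_2^+>1$ \cite{E4,Et,KM}.
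\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recall that the space of tame almost complex structures preserving a given dominated contact structure at the boundary is nonempty and contractible.

(1) Choose such a $J$ generically. Lemma~\ref{lem:spheres} and Theorem~\ref{thm:levi} give a $J$-convex function $f$ with regular zero set $\p W$. The forms $(1-r)\omega+r\,dd^cf$ all tame $J$. Near the boundary they have primitives restricting to contact forms for $\xi$. So they deform the filling to a Weinstein domain, which deforms in turn to a Stein domain.

(2) Let $\omega_\tau$ be a homotopy with convex boundary between the forms induced by Stein structures $J_0$ and $J_1$. Outward Liouville fields near the boundary form a convex set, so we obtain contact structures $\xi_\tau$ joining the complex tangencies of $J_0$ to those of $J_1$. By Gray stability each $(W,\omega_\tau)$ fills $(M,\xi)$. Each is minimal, since minimality is invariant under deformation \cite[\S1.1.1]{LVW1}.

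Join $J_0$ to $J_1$ by a generic path of $\omega_\tau$-tame structures $J_\tau$ preserving $\xi_\tau$. There are no holomorphic spheres at the endpoints by exactness, and none in between by Lemma~\ref{lem:spheres}. By Theorem~\ref{thm:levi} and Remark~\ref{rem:max}, the given plurisubharmonic functions, normalized to vanish on $\p W$, extend to a path of almost Stein structures $(J_\tau,f_\tau)$. This gives a Weinstein homotopy, and hence a Stein homotopy from $J_0$ to $J_1$.

(3) Let $\{\lambda_\tau\}_{\tau\in\DD^k}$ be a family of Liouville forms with $\lambda_\tau=-df_\tau\circ J_\tau$ for $\tau\in\p\DD^k$. Extend $J_\tau$ over $\DD^k$ so that it is tamed by $d\lambda_\tau$ and preserves the contact structure. Exactness rules out spheres, so $f_\tau$ extends as well. Linear interpolation from $\lambda_\tau$ to $-df_\tau\circ J_\tau$ is a homotopy of Liouville forms with convex boundary, fixed over $\p\DD^k$. This proves the weak homotopy equivalence.

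For weak fillings, the proofs of (1) and (2) are the same, using the weak version of Theorem~\ref{thm:levi}. The contact structures $\xi_\tau$ are now part of the given deformation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
(1) Present the Stein surface by $2$-handles attached to a subcritical domain, whose boundary is planar. Take the connected sum of each attaching circle with a small right-handed Legendrian trefoil with $\tb=1$ and rotation number $0$, and then apply $S_+S_-$. The first operation raises $\tb$ by $2$ and the second lowers it by $2$. Homotopy classes, linking numbers, framings and rotation numbers are all unchanged, and Theorem~\ref{thm:main} applies to the new domain.

(2) Christian and Menke \cite{CM} proved that, up to deformation, every exact filling of the surgery on a knot $S_+S_-L\subset M$ arises by attaching the corresponding handle to an exact filling of $M$. The exact filling of $S^3$ is unique \cite{E1,M}, and its contactomorphism group is connected \cite{E2}. By induction on the number of components, any two Stein fillings of the surgered manifold are symplectically deformation equivalent. They are then Stein deformation equivalent by Theorem~\ref{thm:main}.

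Finally, any integral symmetric matrix is the linking matrix of Legendrian surgery on a zigzag link. Choose a link with the required linking numbers, raise the Thurston--Bennequin numbers by adding trefoils, and stabilize down to the required framings using both signs.
\end{proof}

\begin{remark}\label{rem:limit}
Theorem~\ref{thm:levi} fails for general Stein fillings. The $1$-form $dx/y$ on the hyperbolic plane has unit length, and its differential is the area form. The graphs of its images under orientation-preserving isometries therefore foliate the unit cotangent bundle by symplectic surfaces. This foliation descends to the unit cotangent bundle of any closed oriented hyperbolic surface. On the disk cotangent bundle of radius $2$, choose a tame $J$ that makes these leaves holomorphic and is standard near the boundary. It has no closed holomorphic curves, yet by the maximum principle it admits no $J$-convex function. A proof of quasiflexibility for these domains would thus have to choose the path $J_\tau$ with more care.
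\end{remark}

\end{document}
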